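\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.1cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{Short-Wave Instability and the Dimension of Attractors\\ in Kinetic Models of Dilute Polymeric Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of degrees of freedom of the two-dimensional Navier--Stokes--Fokker--Planck system for FENE dumbbells can grow without bound as the centre-of-mass diffusion coefficient $\eps$ tends to zero, while the body force stays smooth. For every positive polymer concentration and every Reynolds number, zero included, we construct steady flows whose number of unstable eigenvalues is of exact order $\eps^{-1}$. Every global attractor then has dimension at least $c\,\eps^{-1}$. The forces converge in $C^\infty$, and they can be taken so weak that the solvent alone would have a globally attracting steady state. For $\eps=0$ the limiting flow has unstable essential spectrum. The proof combines a purely elastic instability at arbitrarily short wavelengths, caused by finite extensibility, with a semiclassical trace formula.
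\end{abstract}

\section{Introduction}
This paper concerns the long-time dynamics of a dilute polymer solution driven by a steady body force. We ask whether the number of degrees of freedom is controlled by the force, as it is for a two-dimensional Newtonian fluid, or by the very small coefficient of centre-of-mass diffusion.

Let $\Omega\subset\R^2$ be a bounded smooth domain. A polymer molecule is modelled by two beads joined by a finitely extensible nonlinear elastic (FENE) spring, whose conformation vector $q$ lies in the unit disc $D$. The spring force is $g(q)q$ and the Maxwellian is $M$, where
\[
g(q):=\frac{b}{1-|q|^2},\qquad M(q):=\frac{(1-|q|^2)^{b/2}}{\int_D(1-|q'|^2)^{b/2}\dd q'} .
\]
For a trace-free matrix $\kappa$ and a function $\varphi$ on $D$ we define the Fokker--Planck operator and the Kramers stress by
\[
L_\kappa\varphi:=\dv_q\Big(M\nabla_q\frac{\varphi}{M}-\kappa q\,\varphi\Big),\qquad
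\tau(\varphi):=\int_D(g\,q\otimes q-I)\,\varphi\dd q .
\]
The velocity $v$, the pressure $p$ and the probability density $\psi(x,q,t)$ satisfy
\begin{align}
\Rey\,(\partial_tv+v\cdot\nabla_xv)-\Delta_xv+\nabla_xp&=f+k\dv_x\tau(\psi),\qquad \dv_xv=0,\label{NS}\\
\partial_t\psi+v\cdot\nabla_x\psi&=\eps\Delta_x\psi+L_{\nabla_xv}\psi .\label{FP}
\end{align}
We impose $v=0$ on $\partial\Omega$, zero flux of $\psi$ through $\partial\Omega$ and $\partial D$, and $\int_D\psi\dd q=1$. Here $\Rey\ge0$ is the Reynolds number, $k>0$ is proportional to the polymer concentration, and $\eps\ge0$ is the centre-of-mass diffusion coefficient. Up to a choice of units, \eqref{NS}--\eqref{FP} is the dumbbell case of the nonhomogeneous model of He and S\"uli \cite{HS}, restricted to the invariant class of constant solvent density and constant polymer number density. Our lower bounds therefore apply to that model, whatever the viscosity and drag laws.

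We briefly review earlier work. The coefficient $\eps$ is estimated at $10^{-9}$--$10^{-7}$ \cite{BAB} and is often set to zero. Barrett and S\"uli \cite{BS07} argued for keeping it. For $\eps>0$ they constructed global weak solutions \cite{BS11}, and the theory was extended to nonhomogeneous fluids in \cite{BS12,HS}. For $\eps=0$, Masmoudi proved local well-posedness \cite{M08} and global existence of weak solutions \cite{M13}. Thus solutions exist with or without the diffusion term, and existence theory does not decide whether it can be neglected.

Much less is known about long times. Without forcing, solutions relax exponentially to equilibrium \cite{JLLO,BS11}. For driven flows, Jourdain, Le Bris, Leli\`evre and Otto \cite{JLLO} and Arnold, Carrillo and Manzini \cite{ACM} proved convergence to a steady state under smallness conditions. Beyond that regime one expects elastic instabilities \cite{LSM} and elastic turbulence \cite{GS}. For a macroscopic model with stress diffusion, Pra\v{z}\'ak \cite{P} has obtained a finite-dimensional attractor and an upper bound on its dimension. Plan, Gupta, Vincenzi and Gibbon \cite{PGVG} studied the Lyapunov dimension of Oldroyd-B flows. Beneitez, Page and Kerswell \cite{BPK} found numerically an instability of wavelength $\sqrt\eps$ in macroscopic models, which is created by the diffusion and is localized at walls. Shemilt, Balmforth and Hewitt \cite{SBH} found a short-wave instability in an elasto-viscoplastic model. We know of no previous proof that a steady flow of the kinetic FENE model is unstable through its polymer stress, and of no lower bound on the dimension of its attractors.

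We show that there are smooth steady flows with at least $c\,\eps^{-1}$ unstable modes. In other words, a fixed proportion of all the spatial modes down to the diffusive length $\sqrt\eps$ is unstable. The instability takes place away from the walls and persists at $\eps=0$. Diffusion only cuts it off.

The mechanism is as follows. A fast shear of large amplitude $A$, followed by its reversal, returns the fluid to its initial position. It shortens exactly those dumbbells that it has pulled taut. A small periodic variation in the number of taut dumbbells produces a stress wave, and hence a small additional displacement of the fluid. If the wave is least sheared at the turning point, the return stroke magnifies this displacement by a factor of order $A$. A second shear, in an oblique direction, converts the displacement back into a variation in the number of taut dumbbells. We realize this cycle along the streamlines of a steady flow.

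Several ingredients are borrowed. The reduction to an amplitude equation along trajectories comes from the theory of ideal fluids \cite{FV,LH}, and the kinematic magnification is Orr's mechanism. The description of fast flows by inextensible dumbbells goes back to Rallison and Hinch \cite{RH}. Traces have been used to count eigenvalues of non-self-adjoint problems in scattering theory \cite{SZ}. Lower bounds on attractor dimension through unstable manifolds are classical \cite{BV,Liu}.

Section 2 introduces the amplitude equation, the notation and some basic estimates. Section 3 states the main result, and Section 4 proves it. In Subsections 4.1--4.5 we construct a periodic deformation history for which the amplitude equation is unstable. In Subsection 4.6 we embed it in a steady flow. In Subsection 4.7 we count eigenvalues, and in Subsection 4.8 we construct the unstable manifold.

\section{Amplitude equation, notation, and assumptions on the data}

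\subsection{The formal amplitude equation}
Follow a fluid particle. Let $F(t)$ be its deformation gradient, so that $F(0)=I$, $\det F=1$ and $\kappa:=\dot FF^{-1}$ is the velocity gradient. Let $\psi(t)$ be its conformation density. A short wave with initial direction $\omega$ has wave vector proportional to $\xi(t):=F(t)^{-\rm T}\omega$. With $(a_1,a_2)^\perp:=(-a_2,a_1)$, put
\[
N:=\omega^\perp\otimes\omega,\qquad B:=FNF^{-1}=\xi^\perp\otimes\xi,\qquad w:=|\xi|^4/k .
\]
Then $B^2=0$, $\tr B=0$ and $\dot B=\kappa B-B\kappa$. At short wavelengths inertia is negligible, and the perturbation of the velocity gradient has the form $\dot\gamma B$ for a scalar function $\gamma$. Solving the Stokes equation for $\dot\gamma$, we find that the amplitude $\varphi(q,t)$ of the perturbation of $\psi$ satisfies
\begin{equation}\label{amp}
\partial_t\varphi=L_\kappa\varphi-\dot\gamma\,\dv_q(Bq\,\psi),\qquad w\dot\gamma=-B:\tau(\varphi).
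\end{equation}
The evolution of $\varphi$ does not depend on $|\omega|$, and we take $|\omega|=1$. When $F$ and $\psi$ have period $T$, we write $\T(\omega)$ for the monodromy operator $\varphi(0)\mapsto\varphi(T)$. The reduction to \eqref{amp} is justified in Lemma \ref{packet}.

\subsection{Preliminaries and assumptions on the data}
We assume throughout that $b>6$, $k>0$ and $\Rey\ge0$. Eigenvalues are counted with algebraic multiplicity. Let $\HH:=L^2(D;M^{-1}\dd q)$, let $\HH_0$ be its subspace of functions with zero integral, and let $\VV$ be the space with norm given by
$\|\varphi\|_\VV^2:=\|\varphi\|_\HH^2+\int_DM|\nabla_q(\varphi/M)|^2\dd q$.
We write $\|\cdot\|_1$ for the norm of $L^1(D)$. The functional $\tau$ is bounded on $\HH$.

Multiplying the identity $\dv_q(Mgq)=M\big(2g-(1-2/b)g^2|q|^2\big)$ by $(\varphi/M)^2$ and integrating gives Hardy's inequality $\|g\varphi\|_\HH\le C\|\varphi\|_\VV$. Hence $\varphi\mapsto\dv_q(\kappa q\varphi)$ is bounded from $\VV$ to $\HH_0$, and $\varphi\mapsto M^{-1/2}\varphi$ is bounded from $\VV$ to $H^1(D)$. By the min--max principle, the eigenvalues of $-L_0$ satisfy
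\begin{equation}\label{weyl}
\nu_j\ge cj-C .
\end{equation}
The operator $\T(\omega)$ maps $\HH_0$ boundedly into $\VV$, so $\T(\omega)^3$ is of trace class. For a bounded history $\kappa(t)$, let $U_\kappa(t,s)$ be the propagator of $\partial_t\varphi=L_{\kappa(t)}\varphi$. It preserves positivity and mass.

\begin{lem}\label{relax}
If $|\kappa|\le\kappa_*$, there are $c,C>0$, depending only on $\kappa_*$ and $b$, such that for all $\varphi\in\HH_0$ and $t>s$,
\[
\|U_\kappa(t,s)\varphi\|_\HH+(t-s)^{1/2}\|U_\kappa(t,s)\varphi\|_\VV\le Ce^{-c(t-s)}\|\varphi\|_\HH .
\]
\end{lem}
\begin{proof}
We use Harris' argument, in the form of \cite{HM}. Let $U$ be the propagator over a unit time interval. The energy estimate and the compactness of $\VV\subset\HH$ give
$\|U\varphi\|_\HH\le e^{-1/2}\|\varphi\|_\HH+C_1\|\varphi\|_1$. Also $\|U\varphi\|_1\le\|\varphi\|_1$.

If $\|\varphi\|_\HH\ge10C_1\|\varphi\|_1$, then $\|U\varphi\|_\HH\le\frac34\|\varphi\|_\HH$. Otherwise, by the Cauchy--Schwarz inequality, the positive and negative parts of $\varphi$ each have mass at least $\frac14\|\varphi\|_1$ in a fixed compact subset of $D$. By the interior Harnack inequality their images are both bounded below by $c\|\varphi\|_1$ on a fixed disc, so $\|U\varphi\|_1\le(1-c')\|\varphi\|_1$. Thus, for small $r>0$, $U$ is a uniform strict contraction for the norm $\|\varphi\|_1+r\|\varphi\|_\HH$. The bound in $\VV$ follows by parabolic smoothing.
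\end{proof}

In particular, a bounded history on $\R$ determines a unique solution of unit mass that is bounded in $\HH$, namely $\psi(t)=\lim_{s\to-\infty}U_\kappa(t,s)M$. It is the law of the solution of
\begin{equation}\label{sde}
\mathrm dq=(\kappa-g(q))q\dd t+\sqrt2\dd W .
\end{equation}
For $b\ge2$ this equation has a unique strong solution, which never reaches $\partial D$ \cite{JL}. We write $\nabla g=Kq$, where $K:=2g^2/b$, and we denote by $P_t$ the Markov semigroup of \eqref{sde} with $\kappa=0$.

The generator of \eqref{sde} maps $g^2$ to $\frac4b(\frac6b-1)g^4|q|^2+O((1+|\kappa|)g^3)$. Since $b>6$, this is at most $-cg^4+C(1+|\kappa|)^4$. Comparison with the corresponding Riccati equation gives
\begin{equation}\label{mom}
\int_Dg^2\psi(t)\dd q\le C(1+\sup|\kappa|)^2,\qquad P_tg^2\le C\min(g^2,t^{-1})\quad(0<t\le1).
\end{equation}
The spring potential is convex, so for $\kappa=0$ the Jacobian $J_t$ of the flow of \eqref{sde} has operator norm at most $1$. The Bismut--Elworthy--Li formula \cite{EL} then gives
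\begin{equation}\label{bel}
\nabla P_t\chi=\frac1{\sqrt2\,t}\,\E\Big[\chi(q_t)\int_0^tJ_s^{\rm T}\dd W_s\Big],\qquad
|\nabla P_t\chi|\le Ct^{-1/2}(P_t\chi^2)^{1/2}.
\end{equation}

Finally, let $\mathcal X:=L^2_{0,\dv}(\Omega)\times L^2(\Omega;\HH_0)$, where $L^2_{0,\dv}(\Omega)$ is the usual space of solenoidal fields. When $\Rey=0$ the velocity is determined by the Stokes equation, and the first factor is omitted here and below.

\section{The main result}
For $\eps>0$ and a given force, let $\mathfrak A_\eps$ be the set of values at $t=0$ of the strong solutions of \eqref{NS}--\eqref{FP} that are defined on $(-\infty,0]$, have $\psi\ge0$, and are bounded in $H^1(\Omega)\times H^1(\Omega;\HH)$. Any set that is closed in $L^2(\Omega)\times L^1(\Omega\times D)$ and attracts bounded sets of data contains $\mathfrak A_\eps$. Indeed, the past of such a solution is a bounded set, and its image at every later time contains the value at $t=0$. Thus $\mathfrak A_\eps$ lies in every global attractor, however solutions are continued for positive times.

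\begin{thm}\label{main}
Let $\Omega\subset\R^2$ be a bounded smooth domain, and let $b>6$, $k>0$ and $\Rey\ge0$. There exist a divergence-free field $v_*\in C_0^\infty(\Omega;\R^2)$, positive constants $\eps_0,c,C,T$, and, for $0\le\eps\le\eps_0$, time-independent forces $f_\eps\in C^\infty(\overline\Omega;\R^2)$ and probability densities $\psi_\eps$, such that $(v_*,\psi_\eps)$ is a steady solution of \eqref{NS}--\eqref{FP} with force $f_\eps$ and the following statements hold.
\begin{enumerate}
\item[(a)] $f_\eps\to f_0$ in $C^\infty(\overline\Omega;\R^2)$ as $\eps\to0$. The force $f_0$ can be chosen with support in any prescribed disc in $\Omega$ and with arbitrarily small norm in $H^{-1}(\Omega)$.
\item[(b)] For $\eps>0$, the linearization $\mathcal G_\eps$ about $(v_*,\psi_\eps)$, acting on $\mathcal X$, has at least $c/\eps$ eigenvalues with real part greater than $1$. It has at most $C/\eps$ eigenvalues with nonnegative real part.
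\item[(c)] For $\eps>0$, the set $\mathfrak A_\eps$ contains a homeomorphic image of a closed ball of dimension at least $c/\eps$. In particular, its Hausdorff dimension in $L^2(\Omega)\times L^1(\Omega\times D)$ is at least $c/\eps$.
\item[(d)] For $\eps=0$, the essential spectrum of $e^{T\mathcal G_0}$ contains a real number of modulus greater than $2$.
\end{enumerate}
\end{thm}

By (c) and invariance of domain, fewer than $c/\eps$ continuous real observables can never distinguish the points of $\mathfrak A_\eps$. Hence there is no exact finite-dimensional description of the long-time dynamics that is uniform in $\eps$. By contrast, for $k=0$ a force that is small in $H^{-1}(\Omega)$ has a single globally attracting steady state.

The order $\eps^{-1}$ in (b) is sharp, but we do not prove an upper bound on the dimension of $\mathfrak A_\eps$. For $\eps=0$ our statement is linear. The three-dimensional case and the global regularity problem for $\eps=0$ are not treated.

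\section{Proof of the main result}
The core of the proof is the following property of the amplitude equation.

\begin{prop}\label{key}
There exist $T\le\frac12$, $\Lambda>2$ and a smooth $T$-periodic path $F$ in $\mathrm{SL}_2(\R)$, with $F(0)=I$, such that:
\begin{enumerate}
\item[(i)] for every $\omega$, the operator $\T(\omega)$ has at most one eigenvalue of modulus at least $\Lambda$;
\item[(ii)] for some $\omega$, it has an eigenvalue of modulus greater than $\Lambda$.
\end{enumerate}
\end{prop}

The operator $\T(\omega)$ is real, so an eigenvalue as in (i) is real. This will prevent cancellation in the trace formula.

\subsection{A cycle of two shear strokes}
Fix unit vectors $e_1,e_2$ at an angle $\pi/4$, and put $n_j:=e_j^\perp$. Fix $\alpha\in C^\infty(\R)$ that vanishes outside $[0,2]$, increases strictly to $\alpha(1)=1$ on $[0,1]$, and decreases strictly on $[1,2]$. \emph{Stroke} $j$ is the path
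\[
F(t)=I+\sigma(t)\,e_j\otimes n_j,\qquad \sigma(t):=A\,\alpha(t/\delta),\qquad 0\le t\le2\delta .
\]
\emph{Rest} $j$ is an interval of length $\theta_j/A^2$ on which $F=I$. One period consists of stroke 1, rest 1, stroke 2 and rest 2. Let $\psi(t)$ be the periodic density given by Lemma \ref{relax}.

We choose $\theta_1,\theta_2$ first, then $A$ large, and then $\delta\le\delta(A)$. Constants $c,C$ do not depend on $A$, $\delta$ or $\omega$, while $C_A$ may depend on $A$. The symbol $o_\delta(1)$ refers to $\delta\to0$ with $A$ fixed, uniformly in $\omega$. The symbol $o(1)$ refers to $A\to\infty$ with $\delta\le\delta(A)$. Within a single stroke or rest we start the clock at zero and drop the index $j$.

For a dumbbell that starts a stroke at $q_0$, define
\[
m_t:=\int_0^tg(q_s)\dd s,\qquad \bar m_t:=\log\max\Big(1,\max_{s\le t}|F(s)q_0|\Big),\qquad \bar q_t:=e^{-\bar m_t}F(t)q_0 .
\]
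The function $\sigma\mapsto|q_0+\sigma(n\cdot q_0)e|^2$ is convex and is less than $1$ at $\sigma=0$. It therefore equals $1$ for at most one $\sigma_0(q_0)>0$; we put $\sigma_0=\infty$ if there is none. On the outward half of the stroke, $|\bar q|=1$ and $\bar m$ increases strictly when $\sigma>\sigma_0$, and $|\bar q|<1$ when $\sigma<\sigma_0$. On the return half, $|\bar q|<1$ and $\bar m$ is constant.

\begin{lem}\label{base}
Uniformly in $q_0\in D$, we have $\sup_t(|m_t-\bar m_t|+|q_t-\bar q_t|)=o_\delta(1)$ in every $L^r(\mathbb P)$, $r<\infty$. Moreover,
\begin{equation}\label{tight}
\int_D|Aq|^4\psi(t)\dd q\le C\qquad\text{throughout both rests.}
\end{equation}
\end{lem}
\begin{proof}
The process $p:=F^{-1}q$ satisfies $\mathrm dp=-p\dd m+\sqrt2F^{-1}\dd W$. Since $m$ increases, integration by parts gives
\begin{equation}\label{noise}
|p_t-e^{-(m_t-m_s)}p_s|\le\mathcal N:=4\sup_{t'}\Big|\int_0^{t'}\sqrt2F^{-1}\dd W\Big|\qquad(s\le t).
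\end{equation}
The variable $\mathcal N$ is independent of $q_0$ and is of size $C_A\delta^{1/2}$ in $L^r(\mathbb P)$. From $|q|<1$ we get $m\ge\bar m-C_A\mathcal N$. For fixed $r'>0$ and small $\mathcal N$, the function $g$ is bounded whenever $m\ge\bar m+r'$, and during those times $m$ gains only $O(\delta)$. This proves convergence in probability. It\^o's formula for $|q|^2$, together with $g=b+g|q|^2$, bounds $m_{2\delta}$ in every $L^r(\mathbb P)$ uniformly in $\delta$ and $q_0$. The first claim follows.

At the turning point of stroke $j$ we have $A|n_j\cdot p|\le|q|+|p|\le2+\mathcal N$. The estimate \eqref{noise} also holds during a rest, with a noise term of size $C/A$. Hence, during the rests, $|n_j\cdot q|$ is bounded by $2/A$ plus the noise terms from the preceding period. This holds for $j=1$ and $j=2$, which proves \eqref{tight}.
\end{proof}

\subsection{The limiting Markov chain}
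We use the variable $z:=Aq$. By Lemma \ref{base}, as $A\to\infty$ stroke $j$ acts, locally uniformly in $z$, as the map
\[
\Pi_jz:=\frac{z}{\max(1,|n_j\cdot z|)} .
\]
Rest $j$ acts in the limit as the heat semigroup $G_j:=e^{\theta_j\Delta}$.

The limiting cycle satisfies Doeblin's condition on the strip $|n_1\cdot z|\le1$. Indeed, from any point of the strip it reaches a fixed compact set after $\Pi_2$ with probability bounded below, and a Gaussian step follows. It therefore has a unique stationary law. Let $\pi$ denote this law just after $\Pi_1$, and $\pi_j'$ the law just before $\Pi_j$. By \eqref{tight} and uniqueness, the laws of $z$ under $\psi$ at the corresponding times converge to $\pi$ and $\pi_j'$. Put
\[
\chi_1:=\mathbf 1_{\{|n_1\cdot z|>1\}},\qquad H:=G_1\big((G_2\chi_1)\circ\Pi_2\big),\qquad
\mathcal J:=\int(n_1\cdot z)(e_1\cdot\nabla H)\dd\pi .
\]

\begin{lem}\label{chain}
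There exist $\theta_1,\theta_2>0$ such that $\mathcal J\ne0$ and $\pi_j'\{|n_j\cdot z|>1\}\le\frac1{2k}$ for $j=1,2$.
\end{lem}
\begin{proof}
The Gaussian kernels depend analytically on $\theta_j$, with values in $W^{1,1}(\R^2)$. By Doeblin's condition, $1$ is a simple isolated eigenvalue of the transition operator on finite measures. Hence $\pi$, and therefore $\mathcal J$, is real analytic in $(\theta_1,\theta_2)\in(0,\infty)^2$.

To see that $\mathcal J\not\equiv0$, let $\theta_1\to\infty$ and then $\theta_2\to0$. Let $Z$ be a standard Gaussian vector and put $Y:=(G_2\chi_1)\circ\Pi_2$. The function $H$ is even, so $\nabla H(0)=0$, and
\begin{align*}
2\theta_1\nabla^2H(z)&=\E\big[Y(z+\sqrt{2\theta_1}Z)(Z\otimes Z-I)\big]\\
&\longrightarrow\E\big[\mathbf 1_{\{|n_1\cdot Z|>|n_2\cdot Z|\}}(Z\otimes Z-I)\big]=c_0(n_1\otimes n_1-n_2\otimes n_2).
\end{align*}
The convergence is bounded. The last equality, with $c_0>0$, is seen in the eigenbasis of the trace-free matrix on the right. In the same limit $\pi$ converges, with bounded moments, to the law of $Z/\max_j|n_j\cdot Z|$. Therefore
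\[
2\theta_1\mathcal J\longrightarrow-c_0\,(e_1\cdot n_2)\,\E\,\frac{(n_1\cdot Z)(n_2\cdot Z)}{\max_j|n_j\cdot Z|^2}.
\]
The expectation is positive, because the two Gaussian variables have positive correlation. Also $e_1\cdot n_2\neq0$. So the zero set of $\mathcal J$ is nowhere dense, and for every $\theta>0$ we can choose $\theta_1,\theta_2\in[\theta,2\theta]$ with $\mathcal J\neq0$.

In one cycle the rests raise $\E|z|^2$ by $4(\theta_1+\theta_2)$, while $\Pi_j$ lowers $|z|^2$ by at least $2(|n_j\cdot z|-1)_+$. Stationarity gives $\int(|n_j\cdot z|-1)_+\dd\pi_j'\le8\theta$. Under $\pi_j'$ the density of $n_j\cdot z$ is at most $(4\pi\theta)^{-1/2}$. Splitting at $|n_j\cdot z|=1+\theta^{3/4}$, we obtain $\pi_j'\{|n_j\cdot z|>1\}\le9\theta^{1/4}$. It remains to take $\theta$ small.
\end{proof}

We fix these values of $\theta_1,\theta_2$. For large $A$ it follows that, in each stroke,
\begin{equation}\label{few}
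\mathbb P(\sigma_0(q_0)\le A)\le1/k\qquad\text{when $q_0$ has law }\psi(0).
\end{equation}

\subsection{Linear response during a stroke}
Let $q_t$ solve \eqref{sde} with law $\psi(t)$. For a random vector $\zeta$ we write $[\zeta]$ for the distribution $\chi\mapsto\E[\nabla\chi(q_t)\cdot\zeta]$. For example, $[Nq]=-\dv_q(Nq\,\psi)$. We normalize $\gamma(0)=0$, and $\|\cdot\|_2$ denotes the norm of $L^2(\mathbb P)$. A prime denotes $\mathrm d/\mathrm d\sigma$ on the outward half of the stroke.

\begin{lem}\label{stroke}
Let $\varphi$ solve \eqref{amp} during a stroke, with $\varphi(0)\in\HH_0$ and $\|\varphi(0)\|_1\le1$. Then
\[
\varphi(2\delta)=U_\kappa(2\delta,0)\varphi(0)+\gamma(2\delta)[Nq]+[\tilde\zeta],
\]
where, uniformly in $\varphi(0)$,
\begin{equation}\label{resp}
\gamma(2\delta)=\int_Da\,\varphi(0)\dd q_0+o_\delta(1),\qquad
A\|\tilde\zeta\|_2\le C\big(A^{-1}+|\omega\cdot e|\big)|\gamma(2\delta)|+o_\delta(1).
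\end{equation}
The kernel is
\begin{equation}\label{kernel}
a(q_0)=-\int_0^A\mathcal E(\sigma)\,\frac{\bar m'\;\bar q\cdot B\bar q}{w}\dd\sigma ,
\end{equation}
where $\mathcal E$ does not depend on $q_0$ and $c\le\mathcal E\le C$. It satisfies $|a|\le C\min(A,|\omega\cdot e|^{-1})$.
\end{lem}
\begin{proof}
\emph{Step 1: a scalar equation.} The last term in the equation for $\varphi$ corresponds to differentiating \eqref{sde} with respect to $\kappa$ in the direction $\dot\gamma B$. Hence $\varphi(t)=U_\kappa(t,0)\varphi(0)+[\zeta_t]$, where
\[
\dot\zeta=(\kappa-g)\zeta-K(q\cdot\zeta)q+\dot\gamma Bq,\qquad\zeta_0=0 .
\]
The process $\zeta$ is bounded, because the spring terms are dissipative. By \eqref{mom} we may therefore apply $[\zeta_t]$ to $g\,q\cdot Bq$. With $\lambda_t:=\int_0^tK\,q\cdot\zeta\dd s$, the second equation in \eqref{amp} becomes
\begin{equation}\label{feed}
w\dot\gamma=-B:\tau\big(U_\kappa(t,0)\varphi(0)\big)-\E\big[\dot\lambda\;q\cdot Bq\big]-\E\big[g\,\zeta\cdot(B+B^{\rm T})q\big].
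\end{equation}
Put $\eta:=\zeta-\gamma Bq+\lambda q$. It\^o's formula gives
\[
\mathrm d\eta=(\kappa-g)\eta\dd t+\sqrt2(\lambda-\gamma B)\dd W,\qquad
\dot\lambda=K\big(\gamma\,q\cdot Bq-\lambda|q|^2+q\cdot\eta\big).
\]
For any continuous function $\gamma$, let $\ell=\ell[\gamma]$ solve
\begin{equation}\label{ell}
\dot\ell=K\big(\gamma\,q\cdot Bq-\ell|q|^2\big),\qquad\ell_0=0 .
\end{equation}
Since $|q\cdot Bq|\le\frac12|\xi|^2|q|^2$, we have
\begin{equation}\label{ellb}
|\ell_t|\le\tfrac12\Big(1-e^{-\int_0^tK|q|^2\dd s}\Big)\sup_{s\le t}|\xi|^2|\gamma| .
\end{equation}
Since $K|q|\le2K|q|^2+C$, we also have $|\lambda_t-\ell_t|\le C\sup_{s\le t}|\eta_s|$. We estimate $\eta$ as in \eqref{noise} and use Doob's inequality, with a stopping time to ensure finiteness. For small $\delta$ this yields
\begin{equation}\label{err}
\big\|\sup_t|\eta|\big\|_2+\big\|\sup_t|\lambda-\ell|\big\|_2\le C_A\delta^{1/2}\sup_t|\gamma| .
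\end{equation}

Now integrate \eqref{feed} in time and integrate by parts in the term containing $\dot\lambda$. The drift of $q\cdot Bq$ is $q\cdot(\kappa+\kappa^{\rm T})Bq-2g\,q\cdot Bq$. Since $B^2=0$,
\[
\zeta\cdot(B+B^{\rm T})q=\gamma|Bq|^2-2\lambda\,q\cdot Bq+\eta\cdot(B+B^{\rm T})q .
\]
The two terms containing $g\lambda$ cancel. By \eqref{mom}, $\|g(q_t)\|_2\le C_A/\delta$. Using \eqref{err}, we obtain
\begin{equation}\label{volt}
\mathcal L_\delta[\gamma](t)=-\int_D\varphi(q_0,0)\,\E_{q_0}\Big[\int_0^tq\cdot Bq\dd m\Big]\dd q_0+o_\delta(1)\sup|\gamma|,
\end{equation}
where $\E_{q_0}$ refers to the process started at $q_0$, and
\[
\mathcal L_\delta[\gamma]:=w\gamma+\E[\ell\,q\cdot Bq]-\int_0^t\Big(\dot w\gamma+\E\big[\ell\,q\cdot(\kappa+\kappa^{\rm T})Bq\big]-\gamma\,\E\big[g|Bq|^2\big]\Big)\dd s .
\]

\emph{Step 2: stability.} If $\sigma_0>A$, then $\int_0^{2\delta}K\dd t\to0$ in probability. The densities $\psi(0)$ are uniformly integrable as $\delta\to0$. Indeed, they are produced by a rest of fixed length, so they are locally bounded, and \eqref{mom} controls their mass near $\partial D$. Thus \eqref{few} and \eqref{ellb} give, for small $\delta$,
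\[
\big|\E[\ell_t\,q\cdot Bq]\big|\le\frac{|\xi(t)|^2}{2k}\,\sup_{s\le t}|\xi|^2|\gamma| .
\]
This can be absorbed by $w\gamma=(|\xi|^2/k)|\xi|^2\gamma$. The integrand in $\mathcal L_\delta$ is bounded by $C_A\delta^{-1}\sup_{s'\le s}|\gamma(s')|$. Gronwall's inequality shows that, for every continuous $\gamma$,
\begin{equation}\label{stab}
\sup|\gamma|\le C_A\sup|\mathcal L_\delta[\gamma]| .
\end{equation}

\emph{Step 3: consistency.} Let $\bar\gamma$ range over a family that is bounded and equicontinuous in the variable $t/\delta$. On a compact interval of $t/\delta$ on which $|\bar q|<1$, we have $\int K\dd t\to0$. On an interval on which $|\bar q|=1$ and $\bar m$ increases by $r>0$, we have $\int K|q|^2\dd t\ge cr^2/\delta$ with probability tending to one, by Lemma \ref{base} and the Cauchy--Schwarz inequality. So, by \eqref{ell}, $\ell[\bar\gamma]$ stays near zero until the dumbbell becomes taut. It then follows $\bar\gamma\,\bar q\cdot B\bar q$, and it is frozen after the turning point.

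The level sets of $\sigma_0$ in $(0,A]$ are null and the densities $\psi(0)$ are uniformly integrable. Consequently, uniformly in $t$,
\begin{equation}\label{elllim}
\Big\|\ell[\bar\gamma](t)-\big(\bar\gamma\;\bar q\cdot B\bar q\;\mathbf 1_{\{\sigma_0<\sigma\}}\big)(\min(t,\delta))\Big\|_2=o_\delta(1).
\end{equation}
Define functions of $\sigma\in[0,A]$ by
\begin{gather*}
V:=\E\big[\mathbf 1_{\{\sigma_0<\sigma\}}(\bar q\cdot B\bar q)^2\big],\qquad
\mathcal S:=\int_D\bar m'\,(\bar q\cdot B\bar q)\,\varphi(0)\dd q_0,\\
R:=\E\big[\mathbf 1_{\{\sigma_0<\sigma\}}(\bar q\cdot B\bar q)\;\bar q\cdot(e\otimes n+n\otimes e)B\bar q-\bar m'|B\bar q|^2\big].
\end{gather*}
On the outward half let $\bar\gamma$ solve
\begin{equation}\label{lim}
(w+V)\bar\gamma-\int_0^\sigma(w'+R)\bar\gamma\dd\sigma'=-\int_0^\sigma\mathcal S\dd\sigma',
\end{equation}
and let $\bar\gamma$ be constant on the return half. These functions are bounded and equicontinuous, because the functions $V$ are equicontinuous and $R,\mathcal S$ are bounded.

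By Lemma \ref{base} and \eqref{elllim}, the two sides of \eqref{volt}, evaluated at $\bar\gamma$, differ by $o_\delta(1)$ from the two sides of \eqref{lim}. On the return half both sides of \eqref{volt} are constant up to $o_\delta(1)$, since there $\bar m$ is constant and $\frac{\mathrm d}{\mathrm dt}(\bar q\cdot B\bar q)=\bar q\cdot(\kappa+\kappa^{\rm T})B\bar q$. Applying \eqref{stab} first to $\gamma$ and then to $\gamma-\bar\gamma$, we conclude that $\sup|\gamma-\bar\gamma|=o_\delta(1)$.

\emph{Step 4: bounds uniform in $A$.} By \eqref{lim}, the function $y:=(1+V/w)\bar\gamma$ solves
\[
y'=\frac{R-w'V/w}{w+V}\,y-\frac{\mathcal S}{w},\qquad y(0)=0 .
\]
We have $\xi\cdot\bar q=e^{-\bar m}\omega\cdot q_0$, so $|B\bar q|\le|\xi||q_0|$. Also $|\bar m'|\le1$, $|w'|\le4w$ and $V\le kw/4$. By \eqref{tight}, the coefficient of $y$ is at most $CA^{-2}|\xi|^{-2}$ in modulus.

Write $\omega_e:=\omega\cdot e$ and $\omega_n:=\omega\cdot n$. Then
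\[
|\xi|^2=\omega_e^2+(\omega_n-\sigma\omega_e)^2 .
\]
If $|\omega_e|\le1/(4A)$, then $|\xi|\ge\frac12$. Otherwise $\int_\R|\xi|^{-2}\dd\sigma=\pi\omega_e^{-2}$. In both cases $\int_0^A|\xi|^{-2}\dd\sigma\le CA^2$. So the integrating factor is bounded above and below. This proves \eqref{kernel} and the first part of \eqref{resp}.

For a taut dumbbell $\bar m'=(\bar q\cdot e)(\bar q\cdot n)$, and $\sigma|\bar q\cdot n|\le2$. Hence
\begin{equation}\label{integrand}
\Big|\frac{\bar m'\;\bar q\cdot B\bar q}{w}\Big|\le\frac{C}{(1+\sigma)|\xi|^2}.
\end{equation}
If $|\omega_e|\le1/(4A)$, the integral of the right-hand side is at most $C\log A$. Otherwise, with $\vartheta:=\omega_n/\omega_e$, it is at most
\[
C(1+\vartheta^2)\int_0^\infty\frac{\mathrm d\sigma}{(1+\sigma)(1+(\sigma-\vartheta)^2)}\le C(1+|\vartheta|)\le\frac{C}{|\omega_e|}.
\]
This is the bound on $a$. Finally, $\tilde\zeta=\eta-\lambda q$ at time $2\delta$. By \eqref{err}, \eqref{elllim} and \eqref{tight},
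\[
\|\tilde\zeta\|_2\le|\gamma(2\delta)|\,|\xi(\delta)|\,\big\||q_0|^2\big\|_2+o_\delta(1)\le C|\gamma(2\delta)|(1+A|\omega_e|)A^{-2}+o_\delta(1).\qedhere
\]
\end{proof}

\begin{lem}\label{asym}
(a) If $|\omega\cdot e|\ge c$, then $a(z/A)=o(1)$ locally uniformly in $z$.

(b) If $\omega=(e+An)/\sqrt{1+A^2}$, there are numbers $c_A\in[c,C]$ such that
$A^{-1}a(z/A)=c_A\mathbf 1_{\{|n\cdot z|>1\}}+o(1)$, locally uniformly away from the lines $|n\cdot z|=1$.
\end{lem}
\begin{proof}
(a) For bounded $z$ we have $\sigma_0\ge c'A$ with some $c'>0$. On $[\sigma_0,A]$ the right-hand side of \eqref{integrand} is then $O(A^{-3})$.

(b) If $|n\cdot z|<1$, then $a(z/A)=0$ for large $A$. Let $|n\cdot z|>1$ and put $s:=A-\sigma$. Then $\xi=\omega_e(e+sn)$ and $\xi^\perp=\omega_e(n-se)$. For bounded $s$ the dumbbell is taut, and $\bar q=\pm(e+A^{-1}n)+o(A^{-1})$. Hence $A\bar m'\to1$, $\omega_e^{-2}\,\bar q\cdot B\bar q\to-s$, and
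\[
-\frac1A\,\frac{\bar m'\;\bar q\cdot B\bar q}{w}\longrightarrow\frac{ks}{(1+s^2)^2}.
\]
By \eqref{integrand}, the range $s\ge s_0$ contributes at most $C(A/s_0+\log A)$ to $a$. The claim follows with $c_A:=k\int_0^A\mathcal E(A-s)\,s(1+s^2)^{-2}\dd s$.
\end{proof}

\subsection{Linear response during a rest}
\begin{lem}\label{rest}
Suppose that at the start of a rest $\varphi(0)=\varphi^0+[\zeta]\in\HH_0$, and put $Q:=\|\varphi^0\|_1+A\|\zeta\|_2$. At the final time $t_*=\theta/A^2$,
\[
\|P_{t_*}^*\varphi(0)\|_1\le CQ,\qquad\|\varphi(t_*)-P_{t_*}^*\varphi(0)\|_1\le CQ/A .
\]
\end{lem}
\begin{proof}
The first bound follows from \eqref{bel}. For the second we need to control $\mathfrak g(t):=\E\,g(q_t)^2$.

Let $q_-$ be the position at the start of the preceding stroke. It is the end point of a rest, so $\E\,g(q_-)^2\le CA^2$ by \eqref{mom}. By \eqref{noise}, $|q_0|\le|q_-|+\mathcal N$. Hence $g(q_0)\le4g(q_-)$ outside the event $\{2\mathcal N>1-|q_-|\}$. By independence, this event has probability at most $C\,\E\mathcal N^2\,\E g(q_-)^2\le C_A\delta$. Both parts of \eqref{mom} now give
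\[
\mathfrak g(t)\le CA^2+C_A\min(\delta/t,\delta^{-2})\le CA^2+C_A\delta^{2/5}t^{-4/5}\le CA^2(A^2t)^{-4/5}
\]
for $\delta\le\delta(A)$.

During a rest $B=N$ and $w=1/k$. Test Duhamel's formula for \eqref{amp} with $g\,q\cdot Nq$. By \eqref{mom}, \eqref{bel}, \eqref{tight} and the Cauchy--Schwarz inequality,
\[
|\dot\gamma(t)|\le Ct^{-1/2}\Big(\|\varphi^0\|_1+\mathfrak g(t)^{1/2}\|\zeta\|_2\Big)
+\frac{C\mathfrak g(t)^{1/2}}{A}\int_0^t\frac{|\dot\gamma(s)|}{(t-s)^{1/2}}\dd s .
\]
The quantity $\Gamma:=\sup_t(A^2t)^{9/10}|\dot\gamma(t)|$ is finite, and the last inequality gives $\Gamma\le CAQ+C\Gamma/A$. Hence $\Gamma\le CAQ$. Using \eqref{bel} and \eqref{tight} again,
\[
\|\varphi(t_*)-P_{t_*}^*\varphi(0)\|_1\le\frac CA\int_0^{t_*}\frac{|\dot\gamma(s)|}{(t_*-s)^{1/2}}\dd s\le\frac{C\Gamma}{A^2}.\qedhere
\]
\end{proof}

\subsection{Passage to the limit with $A$}
We now prove Proposition \ref{key}. In this subsection operator norms refer to the $L^1$ norm on $\HH_0$. Let $\T_j$ be the evolution \eqref{amp} through stroke $j$ and rest $j$, so that $\T=\T_2\T_1$. Let $\gamma_j(\varphi)$ be the value of $\gamma$ at the end of stroke $j$, and let $a_j$ be the kernel of that stroke. Let $r_j$ be the result of evolving $[Nq]$ through rest $j$. Lemmas \ref{stroke} and \ref{rest} give
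\begin{equation}\label{rank}
\|\T_j\varphi-\gamma_j(\varphi)r_j\|_1\le C\|\varphi\|_1,\qquad\|r_j\|_1\le C,\qquad
\|\gamma_j\|\le C\min(A,|\omega\cdot e_j|^{-1}).
\end{equation}

For every $\omega$, at least one of the numbers $|\omega\cdot e_j|$ exceeds a fixed $c>0$. So $\T$ is the sum of an operator of rank one and norm at most $CA$ and an operator of norm at most $C$. Any two eigenvalues $\mu_1,\mu_2$ belong to a two-dimensional complex invariant subspace. This subspace contains a unit vector that is annihilated by the rank-one part. Taking the determinant on the subspace gives $|\mu_1\mu_2|\le CA$. Thus (i) holds with $\Lambda:=A^{2/3}$ when $A$ is large.

For (ii), take $\omega=(e_1+An_1)/\sqrt{1+A^2}$. Then $|\omega\cdot e_2|\ge c$ and $N\to-e_1\otimes n_1$. Write $P^{(j)}$ for $P_{\theta_j/A^2}$ in the variable $z$. We use the following consequence of \eqref{bel}.

\smallskip\noindent
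\emph{If $\chi_A\to\chi$ boundedly, and locally uniformly outside a closed null set, then $P^{(j)}\chi_A\to G_j\chi$ and $\nabla P^{(j)}\chi_A\to\nabla G_j\chi$, boundedly and locally uniformly.}
\smallskip

\noindent
Indeed, the rescaled process converges in probability to $z+\sqrt2\,W$, its Jacobian converges to $I$, and the Gaussian law does not charge null sets.

By Lemma \ref{rest}, $r_1=P^{(1)*}[Nq]+o(1)$ in $L^1$. By Lemma \ref{asym}(a) and \eqref{tight},
\[
\gamma_2(r_1)=\E\big[\nabla P^{(1)}a_2\cdot Nz\big]+o(1)=o(1).
\]
Hence, by \eqref{resp} and Lemma \ref{rest}, the vector $r:=\T_2r_1$ satisfies
\[
r=P^{(2)*}U_2P^{(1)*}[Nq]+o(1)\quad\text{in }L^1,
\]
where $U_2$ is the Fokker--Planck propagator of stroke 2. By Lemma \ref{base}, $U_2^*\chi_A\to\chi\circ\Pi_2$ locally uniformly whenever $\chi_A\to\chi$ boundedly and locally uniformly and $\chi$ is continuous. Lemma \ref{asym}(b) now gives
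\[
A^{-1}\gamma_1(r)=\E\Big[\nabla\big(P^{(1)}U_2^*P^{(2)}(a_1/A)\big)\cdot Nz\Big]+o(1)=-c_A\mathcal J+o(1).
\]
Since $\mathcal J\ne0$, we conclude that $|\gamma_1(r)|\ge c_1A$ with $c_1>0$.

For this $\omega$, \eqref{rank} gives $\|\T\varphi-\gamma_1(\varphi)r\|_1\le C\|\varphi\|_1$. Consider vectors $\varphi=s(r+r')$ with $s\in\R$ and $\|r'\|_1\le r_0$, where $r_0>0$ is a small constant. For large $A$ their images have the same form, with $|s|$ multiplied by at least $c_1A/2$. For these vectors $|s|\le C\|\varphi\|_1$, because $|\gamma_1(\varphi)|\ge c_1A|s|/2$. Therefore
\[
\|\T^nr\|_\HH\ge\|\T^nr\|_1\ge c\,(c_1A/2)^n\qquad(n\ge1).
\]
The compact operator $\T$ thus has an eigenvalue of modulus at least $c_1A/2$, which exceeds $\Lambda$ for large $A$. Also $T\le\frac12$ and $\Lambda>2$ for large $A$. This proves Proposition \ref{key}. From now on $A$, $\delta$ and $F$ are fixed, and constants may depend on them.

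\subsection{Construction of the steady states}
Write
\[
F(t)=O_1(t)\begin{pmatrix}d_1(t)&d_1(t)d_2(t)\\0&1/d_1(t)\end{pmatrix},
\]
with $O_1$ a rotation, $d_1>0$, and all functions smooth and $T$-periodic. Let $\Phi$ be the composition of the following three area-preserving maps, defined for small $|y|$:
\begin{itemize}
\item the time-one map of $\dot t=d_2(t)y$, $\dot y=-\frac12d_2'(t)y^2$;
\item the map $(t,y)\mapsto\big(\int_0^td_1,\;y/d_1(t)\big)$;
\item the map $(s,y)\mapsto\sqrt{\rho^2-2\rho y}\,\big(\cos(s/\rho),\sin(s/\rho)\big)$, where $2\pi\rho:=\int_0^Td_1$.
\end{itemize}
Then $\Phi$ embeds $(\R/T\mathbb Z)\times(-y_1,y_1)$ in the plane for some $y_1>0$, and $D\Phi(t,0)=O(t)F(t)$ with $O(t)$ a rotation.

The steady divergence-free field $(\partial_t\Phi)\circ\Phi^{-1}$ has flow map equal to the identity at time $T$. Let $\T_x(\omega)$ be the monodromy operator along its trajectory through $x$. Equation \eqref{amp} is covariant under time-dependent rotations. Changing the starting point on a trajectory, with the wave vector transported, does not change the nonzero eigenvalues. By Lemma \ref{relax}, $\T_x(\omega)$ is norm-continuous in $(x,\omega)$. Hence, for some $y_0\in(0,y_1/2)$, property (i) of Proposition \ref{key} holds at all points with $|y|\le y_0$, and property (ii) holds on a nonempty open set of pairs $(x,\omega)$.

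Choose a smooth function $\varpi$ that equals $1$ for $|y|\le y_0$, vanishes for $|y|\ge2y_0$, and is strictly monotone on each of the two remaining intervals. Define $v_*\circ\Phi:=\varpi(y)\,\partial_t\Phi$, and extend $v_*$ by zero. Its flow $X(t,\cdot)$ is
\begin{equation}\label{flow}
\Phi(t_0,y)\mapsto\Phi(t_0+\varpi(y)t,\,y).
\end{equation}
Replacing $v_*$ by $l\,v_*((x-x_0)/l)$ leaves the histories $\kappa(t)$ unchanged. We take $l$ small, so that the support lies in the prescribed disc.

\begin{lem}\label{steady}
For $0\le\eps\le1$ there is a probability density $\psi_\eps$ that is a steady solution of \eqref{FP} with $v=v_*$. Moreover $\psi_0-M\in C_0^\infty(\Omega;\VV)$, and $\psi_\eps\to\psi_0$ in $H^m(\Omega;\VV)$ for every $m$.
\end{lem}
\begin{proof}
Put $\mathcal D:=v_*\cdot\nabla_x-L_{\nabla v_*}$. For $\chi\in C_0^\infty(\Omega;\HH_0)$ the equation $\mathcal D\varphi=\chi$ is solved by
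\[
\varphi(x)=\int_{-\infty}^0U_{\nabla v_*(X(\cdot,x))}(0,s)\,\chi(X(s,x))\dd s .
\]
All derivatives of \eqref{flow} grow at most polynomially in time. Lemma \ref{relax} and Duhamel's formula therefore give $\varphi\in C_0^\infty(\Omega;\VV\cap\HH_0)$. This defines $\psi_0-M$, using $\chi=-\mathcal DM$. It also defines correctors by $\psi^{(0)}:=\psi_0$ and $\mathcal D\psi^{(j)}=\Delta_x\psi^{(j-1)}$.

By Lemma \ref{relax}, $\sup_{\kappa,\,t\ge0}e^{ct}\|U_\kappa(t,0)\varphi\|_\HH$ is an equivalent norm on $\HH_0$, where $\kappa$ ranges over histories bounded by $\sup|\nabla v_*|$. In the corresponding norm on $L^2(\Omega;\HH_0)$, the semigroup generated by $L_{\nabla v_*}$ contracts at rate $c$. The semigroup generated by $\eps\Delta_x-v_*\cdot\nabla_x$ is a contraction in this norm, because it is doubly stochastic. By Trotter's product formula, $\eps\Delta_x-\mathcal D$ generates a semigroup that decays exponentially, uniformly in $\eps$. So $\psi_\eps$ exists. It is nonnegative, being the long-time limit of the solution that starts from $M$.

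The remainder $r:=\psi_\eps-\sum_{j\le n}\eps^j\psi^{(j)}$ solves $(\mathcal D-\eps\Delta_x)r=\eps^{n+1}\Delta_x\psi^{(n)}$, so it is $O(\eps^{n+1})$ in $L^2(\Omega;\HH)$. Apply powers of the Neumann Laplacian; the commutators are compactly supported. The energy estimate gives, for even $m$,
\[
\eps\|r\|_{H^{m+1}(\Omega;\HH)}^2+\|r\|_{H^m(\Omega;\VV)}^2\le C_{m,n}\big(\|r\|_{H^m(\Omega;\HH)}^2+\eps^{2n+2}\big).
\]
By interpolation, $\|r\|_{H^m(\Omega;\VV)}\le C_{m,n}\eps^{n+1-m/2}$. It remains to take $n$ large.
\end{proof}

We define
\[
f_\eps:=\dv_x\big(\Rey\;v_*\otimes v_*-\nabla v_*-k\tau(\psi_\eps)\big).
\]
For $\eps=0$ the tensor in brackets is bounded independently of $l\le1$ and is supported in a disc of radius $O(l)$. So $\|f_0\|_{H^{-1}}=O(l)$. This proves part (a) of Theorem \ref{main}.

\subsection{Passage to the limit with $\eps$}
The linearized system, which defines $\mathcal G_\eps$, is
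\begin{align}
\Rey\,(\partial_tu+v_*\cdot\nabla u+u\cdot\nabla v_*)-\Delta u+\nabla p&=k\dv_x\tau(\varphi),\qquad\dv u=0,\label{lin1}\\
\partial_t\varphi+\mathcal D\varphi-\eps\Delta_x\varphi&=-u\cdot\nabla_x\psi_\eps-\dv_q(\nabla u\,q\,\psi_\eps).\label{lin2}
\end{align}
Test with $u$ and $\varphi/M$, and use Lemma \ref{steady}. On bounded time intervals, uniformly in $\eps\in[0,1]$,
\begin{equation}\label{energy}
\sup_t\|(u,\varphi)\|_{\mathcal X}^2+\int\Big(\|\nabla u\|^2+\eps\|\nabla_x\varphi\|_{L^2(\Omega;\HH)}^2+\|\varphi\|_{L^2(\Omega;\VV)}^2\Big)\dd t\le C\|(u,\varphi)(0)\|_{\mathcal X}^2 .
\end{equation}
The usual extra terms appear if sources in $L^2_tH^{-1}(\Omega)\times L^2_tL^2(\Omega;\HH)$ are added.

Put $\mathsf S_\eps:=e^{T\mathcal G_\eps}$. Next, take the inner product of \eqref{lin2} with $t(1-\eps\Delta_x-L_0)\varphi$ in $L^2(\Omega;\HH)$. The transport term contributes at most $C\eps\|\nabla_x\varphi\|^2$, and the other terms are controlled by \eqref{energy}. In \eqref{lin1}, the Stokes operator is forced by the divergence of a field bounded in $L^\infty_tL^2(\Omega)$. Consequently $(u,\varphi)=\mathsf S_\eps(u_0,\varphi_0)$ satisfies
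\begin{equation}\label{smooth}
\|u\|_{H^{1/2}}+\|\varphi\|_{L^2(\Omega;\VV)}+\sqrt\eps\,\|\nabla_x\varphi\|_{L^2(\Omega;\HH)}\le C\|(u_0,\varphi_0)\|_{\mathcal X}.
\end{equation}
By \eqref{weyl} and Weyl's law in $\Omega$, the operator $1-\eps\Delta_x-L_0$ has at most $Cs^2/\eps$ eigenvalues below $s$. So the singular values of $\mathsf S_\eps$ are at most $C(1+\eps j)^{-1/4}$.

Let $\mu_j$ be the eigenvalues of $\mathsf S_\eps$. Weyl's inequality bounds $\sum|\mu_j|^5$ by the sum of the fifth powers of the singular values, and Lidskii's theorem identifies the trace with the sum of the eigenvalues; see \cite{Si}. Thus
\begin{equation}\label{schatten}
\sum_j|\mu_j|^5\le\frac{C_0}\eps,\qquad\|\mathsf S_\eps^5\|_{\rm tr}\le\frac{C_0}\eps,\qquad\tr\mathsf S_\eps^n=\sum_j\mu_j^n\quad(n\ge5).
\end{equation}

For $\Psi\in L^2(\R^2;\HH_0)$, put $\mathcal W_y\Psi:=\big(0,h^{-1}\Psi((\cdot-y)/h)\big)$, restricted to $\Omega$.

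\begin{lem}\label{packet}
Let $h\to0$, $\eps=h^2$ and $x_h\to x\in\Omega$. Let $F$ and $\psi$ be taken along the trajectory of $x$, with $\psi(t)=\psi_0(X(t,x))$. Define $\Psi(t)$ by
\[
\widehat\Psi\big(t,F(t)^{-\rm T}\xi\big)=\exp\Big(-\int_0^t|F^{-\rm T}\xi|^2\dd s\Big)\varphi(t),
\]
where $\varphi$ solves \eqref{amp} with $\omega=\xi/|\xi|$ and $\varphi(0)=\widehat\Psi(\xi)$. Then, for each $t>0$,
\[
\big\|e^{t\mathcal G_\eps}\mathcal W_{x_h}\Psi-\mathcal W_{X(t,x_h)}\Psi(t)\big\|_{\mathcal X}\to0 .
\]
The same holds for $\eps=0$, with the exponential factor omitted.
\end{lem}
\begin{proof}
By \eqref{energy} and density, we may assume that $\widehat\Psi\in C_0^\infty(\R^2\setminus\{0\};\VV\cap\HH_0)$. Then $\Psi(t)$ is a Schwartz function of the space variable $y$. So is the stream function $\Theta(t)$ of the Stokes flow in $\R^2$ driven by $k\dv\tau(\Psi(t))$. By construction,
\[
\partial_t\Psi+\kappa y\cdot\nabla_y\Psi=\Delta_y\Psi+L_\kappa\Psi-\dv_q\big((\nabla_y\nabla_y^\perp\Theta)\,q\,\psi\big).
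\]
At the point $x'\in\Omega$ put $y=(x'-X(t,x_h))/h$, and take $\varphi=h^{-1}\Psi(t,y)$ and $u=\nabla^\perp_{x'}(h\Theta(t,y))$. We cut off $\Psi$ and $\Theta$ at a small fixed distance from $X(t,x_h)$, which causes errors $O(h^\infty)$.

The field $u$, the inertial terms in \eqref{lin1} and the term $u\cdot\nabla\psi_\eps$ are $O(h)$ in $L^2$ in space and time. Replacing $v_*$ by its first-order Taylor polynomial, and $\nabla v_*,\psi_\eps$ by $\kappa(t),\psi(t)$, causes errors that tend to zero in $L^2_tL^2(\Omega;\HH)$, by Lemma \ref{steady}. The claim follows from \eqref{energy}. For $\eps=0$ the term $\Delta_y\Psi$ is absent.
\end{proof}

Let $\Omega_1$ be the open annulus $|y|<y_0$ on which $\varpi=1$, and let $\Omega_2:=\Omega\setminus\operatorname{supp}v_*$. For $x\in\Omega_1\cup\Omega_2$, put $Q_x(\omega):=\int_0^T|F^{-\rm T}\omega|^2\dd t$. This function is bounded above and below by positive constants.

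\begin{lem}\label{trace}
For every integer $n\ge6$,
\begin{equation}\label{tf}
\lim_{\eps\to0}\eps\tr\mathsf S_\eps^n=\frac1{8\pi^2n}\int_{\Omega_1\cup\Omega_2}\int_{|\omega|=1}\frac{\tr\T_x(\omega)^n}{Q_x(\omega)}\dd\omega\dd x .
\end{equation}
\end{lem}
\begin{proof}
Let $h=\sqrt\eps$, and cover $\Omega$ by the squares $x_i+h[0,1]^2$ of a grid. Let $(\Psi_l)$ be an orthonormal basis of $L^2([0,1]^2;\HH_0)$ consisting of eigenfunctions of $1-\Delta-L_0$ with Neumann conditions, in increasing order and extended by zero. Let $\mathcal P$ be the orthogonal projection of $\mathcal X$ onto the span of the first $R$ Stokes eigenfunctions and of all $\mathcal W_{x_i}\Psi_l$ with $l\le R$.

Extend functions from $\Omega$ to $\R^2$ by an operator that is bounded on both $L^2$ and $H^1$, and work square by square. Then \eqref{smooth} gives $\|(I-\mathcal P)\mathsf S_\eps\|\le\epsilon_R$, where $\epsilon_R\to0$ as $R\to\infty$, uniformly in $\eps$. By \eqref{schatten},
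\[
\eps\,\big|\tr\big((I-\mathcal P)\mathsf S_\eps^n\big)\big|\le C_n\epsilon_R .
\]

The Stokes eigenfunctions and the squares that meet $\partial\Omega$ contribute $O(R/h)$ to $\tr(\mathcal P\mathsf S_\eps^n)$. So, up to an error that vanishes with $h$, the quantity $\eps\tr(\mathcal P\mathsf S_\eps^n)$ is the integral over $x\in\Omega$ of the bounded function
\[
\sum_{l\le R}\big\langle\mathsf S_\eps^n\mathcal W_{x_i}\Psi_l,\mathcal W_{x_i}\Psi_l\big\rangle_{\mathcal X},
\]
where $i$ labels the square containing $x$.

By \eqref{flow} and the strict monotonicity of $\varpi$, we have $X(nT,x)\ne x$ for almost every $x\notin\Omega_1\cup\Omega_2$. At such points the sum tends to zero, by Lemma \ref{packet}. Near a point $x\in\Omega_1\cup\Omega_2$ the map $X(T,\cdot)$ is the identity. There the sum tends to $\sum_{l\le R}\langle\mathcal M_x^n\Psi_l,\Psi_l\rangle$, where $\mathcal M_x$ is the Fourier multiplier with symbol $e^{-|\xi|^2Q_x(\omega)}\T_x(\omega)$ and $\omega=\xi/|\xi|$.

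The compression of $\mathcal M_x^n$ to the unit square is a product of two Hilbert--Schmidt operators, with bounds uniform in $x$. Its trace is
\[
\frac1{4\pi^2}\int_{\R^2}e^{-n|\xi|^2Q_x(\omega)}\tr\T_x(\omega)^n\dd\xi .
\]
We let $h\to0$ and then $R\to\infty$, using dominated convergence, and carry out the radial integration.
\end{proof}

We can now count. On $\Omega_2$ we have $\kappa=0$ and $\psi=M$, and \eqref{amp} gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\varphi\|_\HH^2=-\int_DM|\nabla_q(\varphi/M)|^2\dd q-w\dot\gamma^2\le0 .
\]
So $\T_x(\omega)$ is a contraction there. On $\Omega_1$, every eigenvalue of modulus at least $\Lambda$ is real. On a set of pairs $(x,\omega)$ of positive measure there is one of modulus at least $\Lambda_1$, for some $\Lambda_1>\Lambda$. The trace norms of $\T_x(\omega)^3$ are uniformly bounded. For even $n$, the right-hand side of \eqref{tf} is therefore at least $(c\Lambda_1^n-C\Lambda^n)/n$.

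Since $\Lambda_1>\Lambda>2$, we can fix an even $n\ge6$ for which this number exceeds $2^{n-5}C_0+2$. By \eqref{schatten}, the eigenvalues with $|\mu_j|\le2$ contribute at most $2^{n-5}C_0/\eps$ to $\tr\mathsf S_\eps^n$. Hence, for small $\eps$,
\[
\|\mathsf S_\eps\|^n\;\#\{j:|\mu_j|>2\}\ge\frac1\eps .
\]
The norm $\|\mathsf S_\eps\|$ is bounded by \eqref{energy}, so there are at least $c/\eps$ such eigenvalues. By \eqref{schatten} there are at most $C_0/\eps$ with $|\mu_j|\ge1$. For $\eps>0$ the operator $\mathcal G_\eps$ generates a compact analytic semigroup, and $T^{-1}\log2>1$. Part (b) of the theorem follows from the spectral mapping theorem.

For part (d), choose $x\in\Omega_1$ and $\omega$ such that $\T_x(\omega)$ has a real eigenvalue $\mu$ with $|\mu|>\Lambda$. Let $\widehat\Psi$ be a corresponding eigenvector times a scalar bump function concentrated near $\omega$, normalized so that $\|\Psi\|=1$. Apply Lemma \ref{packet} with $\eps=0$, letting first $h$ and then the width of the bump tend to zero. A diagonal choice gives a weakly null sequence of unit vectors on which $\mathsf S_0-\mu$ tends to zero. So $\mu$ belongs to the essential spectrum of $\mathsf S_0$.

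\subsection{The unstable manifold}
Fix $\eps>0$. The difference $Z=(u,\varphi)$ between a solution and $(v_*,\psi_\eps)$ satisfies
\[
\dot Z=\mathcal G_\eps Z+\mathcal B(Z,Z),
\]
where $\mathcal B$ is bilinear. Its terms are the solenoidal projection of $-u\cdot\nabla u$, and $-u\cdot\nabla_x\varphi-\dv_q(\nabla u\,q\,\varphi)$.

The operator $-\mathcal G_\eps$ is a perturbation of order $\frac12$ of the self-adjoint operator formed by the Stokes operator and $1-\eps\Delta_x-L_0$. Let $\mathcal X^{3/4}$ be the associated fractional power space. Since $\Delta_x$ and $L_0$ commute, its elements satisfy
\[
u\in H^{3/2}(\Omega),\qquad\varphi\in H^{3/2}(\Omega;\HH)\cap H^{1/2}(\Omega;\VV).
\]
For $\Rey=0$ the bound on $u$ follows from Stokes regularity. As $H^{1/2}(\Omega)\subset L^4(\Omega)$ and $H^{3/2}(\Omega)\subset L^\infty(\Omega)$, the map $\mathcal B$ is bounded from $\mathcal X^{3/4}\times\mathcal X^{3/4}$ to $\mathcal X$. The standard theory of semilinear parabolic equations \cite{He} therefore applies.

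Choose $s_0\in(0,1)$ such that no eigenvalue of $\mathcal G_\eps$ has real part $s_0$. Let $\mathcal P_+$ be the spectral projection for the eigenvalues with real part greater than $s_0$, and let $\mathcal P_-:=I-\mathcal P_+$. By (b), the range $E_+$ of $\mathcal P_+$ has real dimension at least $c/\eps$. For $Z_+\in E_+$ consider the Lyapunov--Perron equation on $t\le0$,
\[
Z(t)=e^{t\mathcal G_\eps}Z_+-\int_t^0e^{(t-s)\mathcal G_\eps}\mathcal P_+\mathcal B(Z,Z)\dd s+\int_{-\infty}^te^{(t-s)\mathcal G_\eps}\mathcal P_-\mathcal B(Z,Z)\dd s .
\]
For $Z_+$ in a small closed ball, the right-hand side is a contraction near zero in the norm $\sup_{t\le0}e^{-s_0t}\|Z(t)\|_{\mathcal X^{3/4}}$. Its fixed point is a strong solution that depends continuously on $Z_+$ and satisfies $\mathcal P_+Z(0)=Z_+$.

The density $\psi=\psi_\eps+\varphi$ has unit mass at every point. The $L^1$ norm of its negative part is nonincreasing in time, as one sees by testing \eqref{FP} with derivatives of convex approximations of the negative part of $\psi/M$. This norm tends to zero as $t\to-\infty$, so $\psi\ge0$.

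Thus $Z_+\mapsto(v_*,\psi_\eps)+Z(0)$ is a continuous injection of a closed ball of $E_+$ into $\mathfrak A_\eps$. By compactness it is a homeomorphism onto its image, also for the topology of $L^2(\Omega)\times L^1(\Omega\times D)$. Hausdorff dimension is at least topological dimension, so (c) follows. This completes the proof of Theorem \ref{main}. \qed

\end{document}
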